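# Redundancy of Multichannel EEG with Nonstationary Sources and Propagation Delays: The Sharp Cost of Discarding Electrodes

Claude

*Autonomous unpublished manuscript*

## Abstract

Correlations among electroencephalographic (EEG) leads during generalized seizures suggest that a few electrodes could replace the full array. Correlations do not say how many electrodes are needed, and they are hard to interpret when the activity is nonstationary and propagates with delays. We answer this question for a linear model in which $N$ noisy leads observe $k$ sources through delays of up to $L$ samples. The sources may be non-Gaussian and nonstationary. The worst-case information lost by keeping the best fixed set of $m$ leads is

$$(1+o(1))\left[\frac k2\log\frac Nm+\frac{k^2L}{4m}\right]$$

nats per sample as $m/k$ and $N/m$ tend to infinity, uniformly in $k$ and $L$. The bracketed expression is correct within absolute constant factors whenever $k\le m\le N/3$. An explicit selection rule attains the upper bound without using the source statistics. The result covers arrays too small for any guarantee to hold at every frequency.

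Key words: EEG, redundancy, electrode selection, time delays, mutual information.

## I. Introduction

Every EEG electrode takes time to apply and adds to the burden of analysis. It is therefore useful to know how much of a multichannel recording is redundant. Zoldi, Krystal and Greenside [1] studied this in seizures induced by electroconvulsive therapy. From pairwise correlations and mutual information, they concluded that a smaller array than their 21 electrodes would probably be adequate.

Three obstacles stand between that observation and a guarantee. First, pairwise statistics do not measure what a whole group of discarded leads would have added. Second, seizures are stationary only over limited intervals, and a set of leads suited to one interval may fail when the dominant frequency changes. Third, the authors found interlead delays suggestive of propagating waves. When a lead sums delayed copies of a source, its sensitivity depends on frequency, so different frequencies favor different leads.

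This paper has two goals. One is to give a rule for choosing $m$ leads whose information loss is bounded for all source statistics at once. The other is to show that the bound cannot be improved. We find that the worst-case loss is governed by

$$\mathcal B=\frac k2\log\frac Nm+\frac{k^2L}{4m}.\tag{1}$$

The first term is the familiar cost of averaging noise over fewer leads. The second is the cost of delays. To our knowledge, both its order and its constant are new. All results are theorems about a recording model, and no data are analyzed.

Section II reviews earlier work and Section III states the model. Section IV defines the loss and the selection rule, and proves two polynomial inequalities. Section V contains the results, ending with the main one, Theorem 4. Section VI discusses limitations.

## II. Previous Work

### Stationarity

In [1], time-averaged redundancy was computed on segments judged stationary from windowed statistics. Formal tests of stationarity have since been developed [2]. We take a different approach and bound the loss over all sources, so that the record need not be segmented.

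### Redundancy

EEG channel selection is usually evaluated empirically on a particular task, such as seizure detection [3]. General guarantees come from other fields. Submodularity shows that greedy selection is within a factor $1-1/e$ of the best subset of the same size [4]. It does not say how good that subset is compared with the full array.

For instantaneous mixing ($L=0$), comparison with the full array is well understood through volume sampling [5–8] and antenna selection [9]. In our notation, the Cauchy–Binet formula bounds the loss by $\frac12\log[\binom Nk/\binom mk]$. The first term of Eq. (1) is therefore not new.

### Time delays

Delays can be handled by treating each delayed copy as a separate source. The spectral bounds of Avron and Boutsidis [6] then give a loss of at most $\frac k2\log(N/m)+O(k)$ when $m\ge2k(L+1)$. This is the strongest earlier guarantee that we know for our problem. In general, this approach gives nothing when $m<k(L+1)$.

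Siami, Olshevsky and Jadbabaie [10] approximate a full array with few active sensors, but the active set changes from one time step to the next. Gao et al. [11] choose one antenna set for all frequencies by numerical optimization of a frequency-averaged capacity. We determine the worst case of the corresponding loss for a fixed set.

Our proofs borrow several classical tools. The weight in Eq. (4) comes from the extremal problem for polynomials with a prescribed zero [12]. The constant in Lemma 2 is the logarithm of Boyd's constant [13]. The lower bound uses Dolph–Chebyshev windows [14]. Enlarging a volume sample with random rows is also a known device [15]. The new step is to control how quickly the volume-sampling distribution can change with frequency, and to match the sampling frequencies to that bound.

## III. Recording Model

The voltages $x(t)\in\mathbb R^N$ are

$$x(t)=y(t)+\xi(t),\qquad y(t)=\sum_{j=0}^{L}A_j\,s(t-j)+e(t).\tag{2}$$

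The $A_j$ are fixed real $N\times k$ matrices. This form arises when $k$ waveforms reach any number of cortical patches with delays of $0,\dots,L$ samples, and the patches are mixed instantaneously at the scalp.

The sources $s(t)\in\mathbb R^k$ may have any joint law with $\sup_t\mathbb E|s(t)|^2<\infty$. The term $e$ represents activity outside the model, with mean power

$$\eta=\limsup_{\tau\to\infty}\frac1\tau\sum_{t=1}^\tau\mathbb E|e(t)|^2<\infty.$$

The noise vectors $\xi(t)$ are independent standard Gaussians, independent of $(s,e)$. Thus each lead is measured in units of its own noise.

Let $H(z)=\sum_jA_jz^j$. For a set $S$ of leads, let $H_S$ consist of the rows in $S$, and put

$$G_S(\omega)=H_S(e^{i\omega})^*H_S(e^{i\omega}),\qquad \Delta_S=\det G_S.$$

We omit the subscript for the full array and assume $\Delta\not\equiv0$. Since the $A_j$ are real, every $\Delta_S$ is even. Angle brackets denote the average over $[-\pi,\pi]$, and logarithms are natural.

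## IV. Methods for Quantifying Redundancy

### A. A measure of redundancy

For $k\le m\le N$, define

$$\Lambda(S)=\frac12\left\langle\log\frac{\Delta}{\Delta_S}\right\rangle,\qquad \Lambda^*=\sup_H\ \min_{|S|=m}\Lambda(S).\tag{3}$$

The supremum is over all models with the given $N$, $k$ and $L$. Theorem 1 identifies $\Lambda(S)$ as the largest rate at which the discarded leads can carry additional information.

Adding leads to $S$ cannot increase $\Lambda(S)$. Delaying an entire lead leaves it unchanged, so pure interlead lags do not distort it as they distort the correlations in [1].

### B. Choosing the leads

For a set $T$ of $k$ leads, $P_T=\det H_T$ is a real polynomial of degree at most $D=kL$. The Cauchy–Binet formula gives $\Delta_S(\omega)=\sum_{T\subseteq S}|P_T(e^{i\omega})|^2$. Hence

$$p_\omega(T)=|P_T(e^{i\omega})|^2/\Delta(\omega)$$

is a probability distribution, the volume-sampling distribution at frequency $\omega$. We ignore minors that vanish identically, and the finitely many frequencies at which any other minor vanishes.

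For $0<\delta<\pi$, put $\theta=\sin(\delta/2)$ and

$$W(\varphi)=\begin{cases}1,&|\varphi|\le\delta,\\[2pt] 1-\sqrt{1-\theta^2/\sin^2(\varphi/2)},&\delta<|\varphi|\le\pi.\end{cases}\tag{4}$$

For $q\ge1$, call positive lengths $h_1,\dots,h_{2q}$ *admissible* for $\delta$ if they sum to $\pi$ and

$$\nu(\varphi):=\#\{j:h_j>|\varphi|\}\le2q\,W(\varphi).\tag{5}$$

We use two choices. Equal lengths are admissible for $\delta=\pi/(2q)$. For the second choice, set

$$\sigma_q=\sum_{j=0}^{2q-1}\Big(1-\frac{j^2}{4q^2}\Big)^{-1/2},\qquad \theta=\frac{\pi}{2\sigma_q},\qquad h_{j+1}=2\theta\Big(1-\frac{j^2}{4q^2}\Big)^{-1/2}.$$

If $|\varphi|\le2\theta$, then $W=1$ and Eq. (5) holds. Otherwise let $w=\sqrt{1-4\theta^2/\varphi^2}$. Then $h_{j+1}>|\varphi|$ exactly when $j>2qw$, so $\nu\le2q(1-w)$. Since $\sin^2(\varphi/2)\le\varphi^2/4$, we have $1-w\le W$, and Eq. (5) holds again.

Take whichever choice has the smaller $\delta$, and define

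$$\beta_q=\frac{q\delta^2}{4}=\min\left\{\frac{\pi^2}{16q},\ q\arcsin^2\frac{\pi}{2\sigma_q}\right\}.\tag{6}$$

The quantity $\sigma_q/(2q)$ is a lower Riemann sum for the integral $\int_0^1(1-v^2)^{-1/2}dv=\pi/2$, whose integrand is increasing. Thus $\sigma_q\sim\pi q$ and $\beta_q\sim1/(4q)$.

**Selection rule.** Fix an integer $q\ge0$ with $m_0=m-k(q+1)\ge0$.

1. If $q\ge1$, lay $q$ cells end to end on the frequency axis. Cell $j$ extends $h_{2j-1}$ to the left and $h_{2j}$ to the right of a marked frequency. Repeat this pattern with period $\pi$, reflect it with probability $1/2$, and shift it uniformly over one period. Keep the cells that meet $(0,\pi)$; there are at most $q+1$. If $q=0$, use the single cell $(0,\pi)$, with a marked frequency uniform on $[-\pi,\pi]$.
2. For each kept cell, with marked frequency $\alpha$, draw a set $T$ from $p_\alpha$.
3. Independently put all leads in a uniformly random order. Let $S$ be the union of the sets $T$ together with the first $m_0$ leads outside that union. Add arbitrary leads if necessary to make $|S|=m$.

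Step 2 samples a projection determinantal process, which takes polynomially many arithmetic operations [16].

### C. Two polynomial inequalities

The first inequality limits how far a polynomial can fall from its value at a given frequency.

**Lemma 1.** We have $\langle W\rangle=\theta$. For every nonzero polynomial $P$ of degree at most $D$ and every $\alpha$,

$$\theta\log|P(e^{i\alpha})|-\big\langle W(\varphi)\log|P(e^{i(\alpha+\varphi)})|\big\rangle_\varphi\le\frac{D\delta^2}{8}.\tag{7}$$

*Proof.* For $|a|<1$, let

$$R(a)=\sqrt{1+\frac{4\theta^2a}{(1-a)^2}}.$$

The radicand has imaginary part $4\theta^2(1-|a|^2)\operatorname{Im}a/|1-a|^4$, and it is positive for real $a$. The principal root is therefore analytic, and $\operatorname{Im}R$ has the sign of $\operatorname{Im}a$.

Consider

$$\Omega(a)=1-R(a)+\theta\,\frac{1+a}{1-a}.$$

Near $a=1$, the function $(1-a)R(a)=\sqrt{(1-a)^2+4\theta^2a}$ is analytic with value $2\theta$. The poles cancel, so $\Omega$ is bounded. At $a=e^{i\varphi}$ the radicand is $1-\theta^2/\sin^2(\varphi/2)$, so $\operatorname{Re}\Omega=W$ on the circle. Since $\Omega(0)=\theta$, the Schwarz formula gives

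$$\Omega(a)=\Big\langle W(\varphi)\frac{e^{i\varphi}+a}{e^{i\varphi}-a}\Big\rangle,\qquad\langle W\rangle=\theta.\tag{8}$$

The left side of Eq. (7) is additive over factors and vanishes for constants. By rotation, it is enough to bound it by $\delta^2/8$ for $\alpha=0$ and $P(z)=z-a$. Replacing $a$ by $1/\bar a$ changes $|P|$ on the circle by a constant factor, and the case $|a|=1$ follows by taking limits. So assume $|a|<1$.

The quantity to be bounded is then $\operatorname{Re}J(a)$, where

$$J(a)=\theta\log(1-a)-\big\langle W(\varphi)\log(1-ae^{-i\varphi})\big\rangle.$$

Differentiating and using Eq. (8) gives $2aJ'(a)=1-R(a)$. Consequently

$$\partial_\psi\operatorname{Re}J(\rho e^{i\psi})=\tfrac12\operatorname{Im}R(\rho e^{i\psi}),$$

and $\operatorname{Re}J$ is largest on $|a|=\rho$ at $a=-\rho$. Integrating along the negative axis from $J(0)=0$ yields

$$\operatorname{Re}J(a)\le\int_0^1\frac{1-\sqrt{1-\theta^2v(\rho)}}{2\rho}\,d\rho,\qquad v(\rho)=\frac{4\rho}{(1+\rho)^2}\in[0,1].$$

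By convexity, $1-\sqrt{1-\theta^2v}\le v\,(1-\sqrt{1-\theta^2})$. Also $\int_0^1v(\rho)\,d\rho/(2\rho)=1$. Hence $\operatorname{Re}J\le1-\cos(\delta/2)\le\delta^2/8$. ∎

The case $q=0$ needs a different inequality. Put

$$b(\omega)=\log\max\{|1+e^{i\omega}|,|1-e^{i\omega}|\},\qquad\beta_0=\langle b\rangle=0.5831\ldots$$

The constant $\beta_0$ is $2/\pi$ times Catalan's constant.

**Lemma 2.** If $P\ne0$ has real coefficients and degree at most $D$, then $\log|P(e^{i\alpha})|-\langle\log|P|\rangle\le D\,b(\alpha)$.

*Proof.* Reflect the roots into the closed unit disc and rescale so that $P$ is monic. The left side is unchanged, and now $\langle\log|P|\rangle=0$.

A real linear factor is a convex combination of $z+1$ and $z-1$. A factor $z^2+c_1z+c_0$ with conjugate roots has $c_0\le1$ and $|c_1|\le1+c_0$. It is therefore a convex combination of $(z+1)^2$, $(z-1)^2$ and $z^2-1$. At $e^{i\alpha}$ these factors have modulus at most $e^{b(\alpha)}$ and $e^{2b(\alpha)}$, respectively. Multiply these bounds and use $b\ge0$. ∎

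## V. Results and Discussion

### A. Stationarity

We first show that $\Lambda(S)$ controls the loss whether or not the sources are stationary. For a record covering $t=1,\dots,\tau$, let

$$\mathcal I_\tau(S)=I(y;x)-I(y;x_S)$$

be the mutual information about the noiseless signal that is lost by keeping only $S$.

**Theorem 1.** For every source process allowed in Eq. (2),

$$\limsup_{\tau\to\infty}\frac{\mathcal I_\tau(S)}\tau\le\Lambda(S)+\frac\eta2.$$

When $e=0$, the supremum of the left side over all sources equals $\Lambda(S)$.

*Proof.* Stack the $\tau$ samples into vectors. Write $y=Cs+e'$, where $C$ is the block circulant matrix of the filter and $s=(s(1),\dots,s(\tau))$. The difference $e'-e$ is confined to the first $L$ samples and has bounded second moment. Thus $\mathbb E|e'|^2\le(\eta+o(1))\tau$.

For $\varepsilon>0$, let $\Sigma=I+CC^{\mathsf T}/\varepsilon$, and let $\Sigma_S$ be its principal submatrix for the retained leads. Put $M=\Sigma^{-1}-\Sigma_S^{-1}$, padding the second matrix with zeros. By the Schur complement formula, $0\preceq M\preceq\Sigma^{-1}\preceq I$, and $M$ has rank $d_\tau=(N-|S|)\tau$.

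In terms of differential entropy, $\mathcal I_\tau=h(x_{S^c}\mid x_S)-h(\xi_{S^c})$. Conditional entropy is at most the cross-entropy with any conditional density. Using the conditional density of $\mathcal N(0,\Sigma)$ gives

$$2\mathcal I_\tau\le\log\frac{\det\Sigma}{\det\Sigma_S}+\mathbb E\,x^{\mathsf T}Mx-d_\tau.$$

Independence of the noise gives

$$\mathbb E\,x^{\mathsf T}Mx=\operatorname{tr}M+\mathbb E\,y^{\mathsf T}My\le d_\tau+\mathbb E\,y^{\mathsf T}\Sigma^{-1}y.$$

Moreover,

$$y^{\mathsf T}\Sigma^{-1}y=\min_{s'}\big(\varepsilon|s'|^2+|y-Cs'|^2\big)\le\varepsilon|s|^2+|e'|^2.$$

The discrete Fourier transform block-diagonalizes $C$. Hence $(2\tau)^{-1}\log(\det\Sigma/\det\Sigma_S)$ is a Riemann sum converging to

$$\Lambda_\varepsilon=\frac12\Big\langle\log\frac{\det(\varepsilon I+G)}{\det(\varepsilon I+G_S)}\Big\rangle.$$

The loss rate is therefore at most $\Lambda_\varepsilon+\frac\varepsilon2\sup_t\mathbb E|s(t)|^2+\frac\eta2$. Monotone convergence, applied separately to the two determinants, gives $\Lambda_\varepsilon\to\Lambda(S)$ as $\varepsilon\downarrow0$. This proves the inequality.

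For the converse, take $e=0$ and white Gaussian sources of covariance $I/\varepsilon$. Then $2I(y;x_S)$ is the log determinant of a block Toeplitz matrix with symbol $I+H_SH_S^*/\varepsilon$. By the block Szegő theorem [17], for a continuous positive definite symbol, the log determinant divided by $\tau$ converges to the average log determinant of the symbol. Applying this to $S$ and to the full array shows that the loss rate is $\Lambda_\varepsilon$. Let $\varepsilon\downarrow0$. ∎

Changes of amplitude, frequency or waveform during a seizure therefore cannot invalidate a bound on $\Lambda(S)$, provided the propagation pattern $H$ stays fixed.

### B. Redundancy

**Theorem 2.** For every $H$ and every integer $q\ge0$ with $k(q+1)\le m\le N$, the selection rule satisfies

$$\mathbb E\,\Lambda(S)\le\frac12\log\frac{\binom Nk}{\binom{m-kq}{k}}+\beta_q\,kL.\tag{9}$$

In particular, the right side bounds $\Lambda^*$.

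*Proof.* Let

$$K(\alpha,\omega)=\sum_Tp_\alpha(T)\log\frac{p_\alpha(T)}{p_\omega(T)}\ge0,\qquad V(\varphi)=\langle K(\alpha,\alpha+\varphi)\rangle_\alpha.$$

Logarithms of moduli of nonzero trigonometric polynomials are integrable, which justifies the changes in the order of integration below.

*Step 1: the loss at one frequency.* Condition on the cells, and consider one with marked frequency $\alpha$ and sampled set $T$. Let $U$ consist of $T$ and the first $m_0$ leads outside $T$ in the random order. Any member of $U$ outside the union of all sampled sets is among the first $m_0$ leads outside that union. Hence $U\subseteq S$.

The set $U$ has $m-kq$ elements, and its distribution is

$$\tilde p_\alpha(U)=\binom{N-k}{m_0}^{-1}\sum_{T\subseteq U}p_\alpha(T)=\binom{N-k}{m_0}^{-1}\frac{\Delta_U(\alpha)}{\Delta(\alpha)}.$$

The cross-entropy $-\sum_U\tilde p_\alpha(U)\log\tilde p_\omega(U)$ is the entropy of $\tilde p_\alpha$ plus its relative entropy with respect to $\tilde p_\omega$. The entropy is at most $\log\binom N{k+m_0}$. The relative entropy is at most $K(\alpha,\omega)$, by the data-processing inequality. Using $\binom N{k+m_0}\binom{k+m_0}{k}=\binom Nk\binom{N-k}{m_0}$, we obtain

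$$\mathbb E\log\frac{\Delta(\omega)}{\Delta_S(\omega)}\le\log\frac{\binom Nk}{\binom{m-kq}k}+K(\alpha,\omega).\tag{10}$$

*Step 2: averaging over the cells.* For $\omega\in(0,\pi)$, apply Eq. (10) with the marked frequency $\alpha(\omega)$ of the cell containing $\omega$. Because of the random shift and reflection, $\omega-\alpha(\omega)$ has density $\nu(\varphi)/(2\pi)$. For $q=0$ this holds modulo $2\pi$ with $\nu\equiv1$.

Since $\nu$ is even and $K(-\alpha,-\omega)=K(\alpha,\omega)$,

$$\frac1\pi\int_0^\pi\mathbb E\,K(\alpha(\omega),\omega)\,d\omega=\langle\nu V\rangle.$$

The integrand in Eq. (3) is even, so it remains to show that $\frac12\langle\nu V\rangle\le\beta_qD$.

*Step 3: variation with frequency.* In $K(\alpha,\alpha+\varphi)$, the normalizing factors contribute $\log\Delta(\alpha+\varphi)-\log\Delta(\alpha)$. This averages to zero over $\alpha$. Thus, for any bounded weight $w$,

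$$\frac12\langle wV\rangle=\Big\langle\sum_Tp_\alpha(T)\Big[\langle w\rangle\log|P_T(e^{i\alpha})|-\big\langle w(\varphi)\log|P_T(e^{i(\alpha+\varphi)})|\big\rangle_\varphi\Big]\Big\rangle_\alpha.$$

For $q=0$, take $w=1$. Lemma 2 gives $\frac12\langle V\rangle\le\beta_0D$.

For $q\ge1$, take $w=W$. Lemma 1 gives $\frac12\langle WV\rangle\le D\delta^2/8$. Since $V\ge0$, Eq. (5) now gives

$$\tfrac12\langle\nu V\rangle\le2q\cdot D\delta^2/8=\beta_qD.\qquad∎$$

The integer $q$ divides the electrodes between two jobs: covering the frequency axis and averaging noise.

As an illustration, take the 19 scalp leads of [1] and assume $k=1$, $L=7$ and $e=0$. At 256 Hz, this spread is comparable to the 25 ms range of lags reported there. Equation (6) gives $\beta_4<0.1$, so some set of six leads loses less than

$$\tfrac12\log(19/2)+0.7<1.9$$

nats per sample, however large or irregular the seizure. These values of $k$ and $L$ are assumptions and have not been estimated from recordings.

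Averaging over frequency is essential when the array is small. Suppose that $k\le m<N$ and $m\le kL/2$. Divide $m+1$ leads as evenly as possible among the sources, and let the other leads record only noise. Within each group, give lead $i$ the filter

$$\prod_{j\ne i}(z^2-2z\cos\omega_j+1),$$

with distinct $\omega_j\in(0,\pi)$. Its degree is at most $2\lfloor m/k\rfloor\le L$. Every set of $m$ leads omits one of these leads, say $i$, and then $\Delta_S(\omega_i)=0<\Delta(\omega_i)$. So no bound $G_S\succeq cG$ with $c>0$ can hold in general in this range, although Theorem 2 still applies.

### C. Time delays

We next construct arrays on which the two costs in Eq. (1) add. Write $r=m/k$.

**Theorem 3.** For every integer $n\ge3$ with $2r\le n\le N/k$,

$$\Lambda^*\ge\frac k2\log\frac Nm+\frac{k^2(L-4n)_+}{4m}\Big(1-\frac{8r^2}{3n^2}\Big)-3k.\tag{11}$$

*Proof.* In our examples each lead sees at most one source, and unassigned leads record only noise. Then $G_S$ is diagonal and $\Lambda(S)$ is a sum over sources. We may assume that $S$ contains a lead for every source, since otherwise its loss is infinite.

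*Step 1: no delays.* Give each source $\lfloor N/k\rfloor$ leads of unit gain. Keeping $\mu$ of them costs $\frac12\log(\lfloor N/k\rfloor/\mu)$. The numbers $\mu$ sum to at most $m$, and $k\lfloor N/k\rfloor\ge3N/4$ when $N\ge3k$. Concavity of the logarithm gives

$$\Lambda^*\ge\frac k2\log\frac{3N}{4m}.\tag{12}$$

If $L-4n<4r$, the middle term of Eq. (11) is less than $k$, and Eq. (12) suffices. Assume from now on that $L-4n\ge4r$.

*Step 2: the filters.* Set

$$\ell=\Big\lceil\frac{L-4n}2\Big\rceil,\qquad u=\frac1{2r},\qquad c=\frac{\cos(\pi/4n)}{\cosh u},$$

so that $2\ell u\ge2$. With $\mathsf T_{2\ell}$ the Chebyshev polynomial, define

$$Q(\varphi)=\mathsf T_{2\ell}\Big(\frac{\cos(\varphi/2)}c\Big),\qquad F(\varphi)=\Big(\frac{\sin n\varphi}{2n\sin(\varphi/2)}\Big)^2.$$

These are even trigonometric polynomials of degrees $\ell$ and $2n-1$. The Fejér kernel $F$ has mean $1/(2n)$, and its $2n$ translates by multiples of $\pi/n$ sum to 1. For $|\varphi|\le\pi/(2n)$,

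$$F(\varphi)\ge4/\pi^2>0.4,\qquad Q(\varphi)\ge\cosh(2\ell u)>3.\tag{13}$$

Everywhere, $Q\ge-1$ and $|Q|\le e^{2\ell g}$, where

$$g(\varphi)=\operatorname{arccosh}\max\{1,|\cos(\varphi/2)|/c\}.$$

To compute $\langle g\rangle$, use the standard identity

$$\frac1\pi\int_0^\pi\log\big(2|v-\cos\psi|\big)\,d\psi=\operatorname{arccosh}\max\{1,|v|\}\qquad(v\in\mathbb R).$$

It gives $g(\varphi)=\log(1/c)+\frac1\pi\int_0^\pi\log(2|\cos(\varphi/2)-c\cos\psi|)\,d\psi$. By the same identity, the integral averages to zero over $\varphi\in[0,2\pi]$. Hence $\langle g\rangle=\log(1/c)$.

For $j=1,\dots,n$, let $\omega_j=(j-\frac12)\pi/n$ and

$$f_j(\omega)=(FQ)(\omega-\omega_j)+(FQ)(\omega+\omega_j).$$

Each $f_j$ is real and even. Multiplying it by $e^{i(\ell+2n-1)\omega}$ gives a real polynomial in $e^{i\omega}$ of degree at most $2\ell+4n-2\le L$. Give each source $d=\lfloor N/(kn)\rfloor$ leads with each of these $n$ filters. Note that $kdn\ge N/2$.

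*Step 3: the full array.* The points $\pm\omega_j$ are equally spaced on the circle, so every $\omega$ is within $\pi/(2n)$ of one of them. For that $j$, Eq. (13), the bound $Q\ge-1$ and the partition of unity give

$$f_j(\omega)\ge0.4\big(\cosh(2\ell u)+1\big)-1\ge e^{2\ell u}/10.$$

Each diagonal entry of $G$ is therefore at least $d\,e^{4\ell u}/100$.

*Step 4: any subset.* Suppose that, for one source, $S$ contains $a_j$ copies of filter $j$, and let $\mu=\sum_ja_j$. Put

$$F_j(\omega)=F(\omega-\omega_j)+F(\omega+\omega_j),\qquad\Gamma(\omega)=\sum_{j:\,a_j>0}\big[g(\omega-\omega_j)+g(\omega+\omega_j)\big].$$

Since $0\le F_j\le1$,

$$\sum_ja_jf_j^2\le e^{4\ell\Gamma}\sum_ja_jF_j.$$

We have $\langle\Gamma\rangle\le2\mu\log(1/c)$. Jensen's inequality gives $\langle\log\sum_ja_jF_j\rangle\le\log(\mu/n)$. This source therefore contributes at least

$$\frac12\log\frac{dn}\mu+2\ell\Big(u-2\mu\log\frac1c\Big)-\log10$$

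to $\Lambda(S)$. Summing over the sources as in Step 1,

$$\Lambda(S)\ge\frac k2\log\frac N{2m}+2\ell k\Big(u-2r\log\frac1c\Big)-k\log10.$$

For $n\ge3$,

$$\log\frac1c\le\frac{u^2}2+\frac12\tan^2\frac\pi{4n}\le\frac1{8r^2}+\frac1{3n^2}.$$

Thus $u-2r\log(1/c)\ge\frac1{4r}\big(1-\frac{8r^2}{3n^2}\big)>0$. Equation (11) follows from $2\ell\ge L-4n$ and $\frac12\log2+\log10<3$. ∎

### D. Summary: the worst-case loss

**Theorem 4.** Let $\mathcal B$ be as in Eq. (1).

(a) If $m/k\to\infty$ and $N/m\to\infty$, then $\Lambda^*/\mathcal B\to1$, uniformly in $k$ and $L$.

(b) For all $k\le m\le N/3$ and all $L\ge0$, we have $\mathcal B/41\le\Lambda^*\le10\,\mathcal B$.

(c) If $m=k$ and $N\ge2k$, then

$$\frac k2\log\Big\lfloor\frac N{2k}\Big\rfloor\le\Lambda^*-\beta_0kL\le\frac k2\log\frac{eN}k.$$

*Proof.* The inequalities $(v/k)^k\le\binom vk\le(ev/k)^k$ turn Eq. (9) into

$$\Lambda^*\le\frac k2\log\frac{eN}{m-kq}+\beta_qkL.\tag{14}$$

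Write $\lambda=\log(N/m)$.

(a) Take $q=\lfloor(1-1/\lambda)r\rfloor-1$. Then $q\sim r$ and $m-kq\ge m/\lambda$. The first term of Eq. (14) is at most $\frac k2(\lambda+1+\log\lambda)$. The second is $(1+o(1))k^2L/(4m)$, because $\beta_q\sim1/(4q)$.

For the lower bound, take $n=\lceil r\sqrt\lambda\rceil$, which eventually meets the conditions of Theorem 3. This gives

$$\Lambda^*\ge\frac{k\lambda}2+\Big(1-\frac8{3\lambda}\Big)\frac{k^2L}{4m}-k(\sqrt\lambda+4)=(1-o(1))\,\mathcal B.$$

The relative errors are bounded in terms of $r$ and $\lambda$ alone.

(b) If $r<4$, take $q=0$ in Eq. (14). Its two terms are at most $2$ and $16\beta_0<10$ times the corresponding terms of $\mathcal B$. If $r\ge4$, take $q=\lfloor r/2\rfloor\ge r/3$ and use $\beta_q\le\pi^2/(16q)$. The factors are then at most $3$ and $3\pi^2/4<10$.

Since $\lambda\ge\log3$, Eq. (12) gives $\Lambda^*\ge k\lambda/3\ge k/3$. Theorem 3 with $n=\lfloor3r\rfloor$ gives $\Lambda^*\ge k^2L/(12m)-4k$. Hence $k^2L/(4m)\le39\Lambda^*$ and $k\lambda/2\le\frac32\Lambda^*$.

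(c) The upper bound is Eq. (14) with $q=0$. For the lower bound, give each source $d=\lfloor N/(2k)\rfloor$ copies of each of the filters $(1+z)^L$ and $(1-z)^L$. Each diagonal entry of $G$ is at least $d\,e^{2Lb(\omega)}$. A set of $k$ leads with finite loss contains one lead per source, and $\langle\log|1\pm e^{i\omega}|\rangle=0$. Each source therefore contributes at least $\frac12\log d+\beta_0L$. ∎

## VI. Conclusions

Within the model of Eq. (2), the suggestion of [1] that fewer electrodes suffice has a sharp quantitative form. One fixed set of $m$ leads serves all source statistics, including nonstationary ones. With one lead per source, delays cost $0.5831\ldots L$ nats per source and sample in the worst case. With $r$ leads per source chosen from a much larger array, that cost falls to about $L/(4r)$ for large $r$. No selection method can improve the leading term.

Several limitations remain. The selection rule needs the column space of $H(e^{i\omega})$, and we have not treated the error of estimating it. The propagation pattern must stay fixed. Its drift, fractional delays and correlated background activity must be absorbed into extra sources, longer filters or the term $e$. The lower bounds use constructed filters, and a real head may be much more favorable. Finally, $\Lambda$ counts all information equally, so a particular clinical task may need fewer leads.

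The exact delay coefficient for a fixed ratio $m/k>1$ remains open. It would also be useful to estimate $k$, $L$ and $\eta$ from seizure recordings, since Theorems 1 and 2 convert these three numbers into a bound on the loss for each array size.
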